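# A correlation index of brain electrical activity that is provably monotonic through synchronization and burst suppression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Widman *et al.* observed in 17 patients that an index $D^*$, derived from the correlation sum of the electroencephalogram (EEG), falls as anesthesia deepens, even during burst suppression. We study this effect in a model where Gaussian activity becomes concentrated in fewer modes and is increasingly interrupted by silence. The slope of the correlation sum responds correctly to each change alone, but can respond in the wrong direction when both are present. We introduce an index $D^\dagger$ and prove that it decreases strictly under any combination of the two, up to a freely chosen suppression ratio. It needs linearly rather than quadratically many distances, and it obeys a finite-sample error bound that allows for artifacts of any size. The proof rests on an ordering theorem for Gaussian quadratic forms in arbitrary dimension. All results are analytical, and no patient data are used.

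## I. Introduction

An EEG monitor of anesthesia has to place very different signals on one scale. At first, broad band activity gives way to a few dominant rhythms. Later, the signal breaks up into bursts separated by near silence. Widman *et al.* [1] reported that an index $D^*$, read from the slope of the Grassberger–Procaccia correlation sum [2], follows both changes. Its median rank correlation with the estimated brain concentration of Sevoflurane was $-0.90$, against $-0.82$ for the bispectral index. They left open which structures the algorithm detects and whether its cost could be reduced.

Many indices have followed. They include approximate entropy [3], spectral entropy [4], permutation entropy [5,6], the spectral exponent [7] and learned representations [8]. The evidence for their monotonicity is empirical. On the theoretical side, correlation sums have been calculated for power law noise [9], and Lempel–Ziv complexity has been related to autocorrelation [10]. We know of no theorem showing that a correlation sum index is monotonic under both changes.

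This paper provides one. The difficulty is that the squared length of a Gaussian vector is a weighted sum of gamma variables of shape $1/2$, and we must compare all quantile ratios of two such sums. This comparison is called the star order. It is known for two summands [11], and when one of the sums has equal weights [12]. For more general weights, Yu [13] proved the corresponding single crossing property for a common shape of at least 1. That excludes shape $1/2$, and he showed that the related conjecture of Diaconis and Perlman fails for shapes below 1. Lemma 2 below covers any number of summands and all positive shapes.

## II. Validation of measures in a model of anesthesia

A proof needs a definition of depth in terms of the signal. Let $\mathbf z\in\mathbb R^m$ be a fixed linear function of a short EEG window, such as a delay vector. During activity, $\mathbf z$ is centered Gaussian with covariance $\Sigma$ and eigenvalues $\lambda_1\ge\dots\ge\lambda_m>0$. During a fraction $s$ of the time the EEG is suppressed, and only weak noise remains. We call $(\Sigma,s)$ the state.

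Call $\tilde\Sigma$ *steeper* than $\Sigma$ if

$$\frac{\tilde\lambda_1}{\lambda_1}\ge\frac{\tilde\lambda_2}{\lambda_2}\ge\dots\ge\frac{\tilde\lambda_m}{\lambda_m},\tag{1}$$

and *strictly steeper* if these ratios are not all equal. The state $(\tilde\Sigma,\tilde s)$ is *deeper* than $(\Sigma,s)$ if $\tilde\Sigma$ is steeper and $\tilde s\ge s$, with at least one of the two relations strict. The amplitude and the eigenvectors may change arbitrarily.

Condition (1) contains a linear version of the scenario of Ref. [1], in which simple oscillators gradually displace the waking activity. Take two independent sources with arbitrary spectra, so that $\Sigma=c_0\Sigma_0+c_1\Sigma_1$. Assume that the waking covariance $\Sigma_0$ is nonsingular, and choose coordinates in which it is the identity. Then $\lambda_i=c_0+c_1\mu_i$, where the $\mu_i$ are the eigenvalues of $\Sigma_1$, and (1) holds whenever $c_1/c_0$ increases. It also holds for a power law $\lambda_i\propto i^{-\chi}$ with increasing exponent $\chi$.

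## III. EEG based measures in the model

### A. Spectral and entropy measures

Two elementary observations limit the usual measures. First, with silent suppression, the states $(\Sigma,0)$ and $(\Sigma/(1-s),s)$ give $\mathbf z$ the same moments up to third order. Two- and three-point correlations at short lags therefore cannot separate them.

Second, suppose that a measure is unchanged when the signal is rescaled. This is true of the spectral edge, of spectral and permutation entropy, and of approximate entropy with a relative tolerance. If the residual noise is a scaled copy of the waking signal, such a measure takes its waking value on a zero line, however faint the noise.

Some absolute amplitude must therefore enter. Threshold corrected measures [6,14] supply one, and so will we.

### B. Slope of the correlation sum

Let $\mathbf x_i=(x_{i-m+1},\dots,x_i)$ be delay vectors, and use the Euclidean norm. For long epochs we represent the correlation sum over all pairs, and its local slope, by

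$$C(r)=P(\|\mathbf z-\mathbf z^\circ\|\le r),\qquad S(r)=\frac{d\log C}{d\log r}.$$

Here $\mathbf z$ and $\mathbf z^\circ$ are independent draws of a delay vector. Let $F_K$ be the distribution function of the length of an $N(0,K)$ vector. If the residual noise is $N(0,\Gamma)$, then

$$C=s^2F_{2\Gamma}+2s(1-s)F_{\Gamma+\Sigma}+(1-s)^2F_{2\Sigma}.\tag{2}$$

The index $D^*$ is a plateau value of the empirical slope. We analyze the slope itself, but not the plateau search.

### C. Fixed-lag correlation index $D^\dagger$

Ref. [1] suggested that temporal neighbors and selection by amplitude matter more than geometry. Following that suggestion, we keep only pairs at one short lag $\ell$ and put

$$\mathbf z_i=W(\mathbf x_i-\mathbf x_{i-\ell}).$$

The fixed matrix $W$ may be the identity, or it may whiten the waking signal as in Sec. II. For this index, $\Sigma$ is the covariance of $\mathbf z_i$ during activity.

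Choose a floor $r_0$ above the noise and a fraction $p\in(0,1)$. Put $R_i=\|\mathbf z_i\|$ if this exceeds $r_0$, and $R_i=0$ otherwise. Order the $n$ values in an epoch as $R_{(1)}\le\dots\le R_{(n)}$, with $pn$ an integer, and define

$$\hat\Lambda=\frac1n\sum_{i=1}^{pn}\frac{R_{(i)}}{R_{(pn)}},\qquad \hat D^\dagger=\frac{\hat\Lambda}{p-\hat\Lambda}.\tag{3}$$

We set $\hat\Lambda=0$ if $R_{(pn)}=0$. Formula (3) is the known moment estimator of intrinsic dimension [15], applied here to temporal neighbors.

Ideally $R_i$ vanishes exactly during suppression, so that its distribution function is $G=s+(1-s)F_\Sigma$. With $\rho$ the quantile function of $G$, the population values are

$$\Lambda(u)=\frac1{\rho(u)}\int_0^u\rho(w)\,dw,\qquad D^\dagger=\frac{\Lambda(p)}{p-\Lambda(p)},\tag{4}$$

where $\Lambda(u)=\rho(u)=0$ for $u\le s$. For $s<p$, $D^\dagger$ is the average of the local slope $d\log G/d\log r$ over $0<r<\rho(p)$, with weight $G(r)$. If $G(r)\propto r^D$, it equals $D$.

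## IV. Analytical Results

**Theorem 1 (monotonicity).** *Let $m\ge1$ and $0\le s<p<1$. Then $D^\dagger$ is strictly smaller in every state deeper than $(\Sigma,s)$ than it is in $(\Sigma,s)$. It is unchanged when $\Sigma$ is rescaled, tends to zero as $s\uparrow p$, and vanishes for $s\ge p$.*

To treat a finite epoch, fix a set of $sn$ suppressed indices. Let $(\boldsymbol\zeta_i)$ be a stationary sequence with marginal $N(0,\Sigma)$. The *ideal distances* are $0$ at suppressed indices and $\|\boldsymbol\zeta_i\|$ elsewhere. Let $\tau=\sum_{k\in\mathbb Z}\varrho_k$, where $\varrho_k$ is the maximal correlation between functions of $\|\boldsymbol\zeta_0\|$ and of $\|\boldsymbol\zeta_k\|$.

An index is *exceptional* if the measured $R_i$ differs from the ideal distance. This covers artifacts, noise above the floor, activity below it, and windows that straddle the edge of a burst.

**Theorem 2 (finite epochs).** *Let $\varepsilon\ge0$, $\delta>0$ and $\eta=\varepsilon+\delta<1-p$. Outside an event of probability at most $\tau/(n\delta^2)$, every record with at most $\varepsilon n$ exceptional indices satisfies*

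$$|\hat\Lambda-\Lambda(p)|\le\eta\left(1+\frac1{1-p-\eta}\right).\tag{5}$$

*This holds for all $m$, all $\Sigma$ and all $s\in[0,1]$.*

Consider finitely many successively deeper states with $s<p$, possibly from different patients. By Theorems 1 and 2, if the epochs are long enough and $\varepsilon$ is small enough, the rank correlation of $\hat D^\dagger$ with depth is $-1$ with probability as close to one as desired.

The next theorem shows how far the ordinary slope shares this behavior. Write $\sigma^2=\mathbb E\|\mathbf z-\mathbf z^\circ\|^2$.

**Theorem 3 (the ordinary slope).**

*(a) For $s=0$ and $0<\kappa\le1$, steepening does not increase $S(\kappa\sigma)$. For every $\kappa>1$ this fails when $m$ is large.*

*(b) For fixed $r$, $\Sigma$ and $\Gamma$, with $\Sigma-\Gamma$ positive semidefinite, $S(r)$ is nonincreasing in $s$.*

*(c) For $\Gamma=0$ and $0<s<1$, every strict steepening strictly increases $S(\kappa\sigma)$ for all sufficiently small $\kappa$.*

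### A. Ordering of quadratic forms

Let $X_1,\dots,X_m$ be independent gamma variables with unit scale and shapes $\alpha_i>0$. Put

$$Q=\sum_{i=1}^m\lambda_iX_i,\qquad A_k=\sum_{i\le k}\lambda_iX_i,\qquad h_k(q)=\frac{\mathbb E[A_k\mid Q=q]}{q}.$$

When all $\alpha_i=1/2$, the variable $2Q$ is distributed as the squared length of an $N(0,\Sigma)$ vector. Then $h_k$ is the expected share carried by the $k$ strongest modes.

We use two published results. Marginals of log-concave functions are log-concave (Prékopa [16]). Self-decomposable laws, which include sums of independent gamma variables, are unimodal (Yamazato [17]). Applying Prékopa's theorem in logarithmic coordinates is a device familiar from Ref. [18].

**Lemma 1.** *Let $1\le k<m$. Then $h_k$ is nondecreasing, and strictly increasing if $\lambda_1>\lambda_m$. Moreover, $h_k(q)\le\mathbb EA_k/\mathbb EQ$ for $q\le\mathbb EQ$.*

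*Proof.* Put $\theta_i=1/\lambda_i$, so that $\lambda_iX_i$ has density proportional to $y^{\alpha_i-1}e^{-\theta_iy}$. Subtracting $\theta_k$ from every $\theta_i$ does not change the conditional law given $Q$. Let $g_A$ and $g_B$ be the convolutions of the functions $y^{\alpha_i-1}e^{(\theta_k-\theta_i)y}$ over $i\le k$ and $i>k$, respectively. Given $Q=q$, the density of $A_k$ is proportional to $g_A(x)g_B(q-x)$.

For $i\le k$ we have $\theta_k-\theta_i\ge0$. Expanding the exponentials therefore gives

$$g_A(x)=\sum_{j\ge0}\gamma_jx^{\beta+j-1},\qquad \gamma_j\ge0,\quad\beta=\sum_{i\le k}\alpha_i.$$

Define

$$I_j(q)=\int_0^q(q-y)^{\beta+j-1}g_B(y)\,dy,\qquad e_j(q)=\frac{I_{j+1}(q)}{qI_j(q)}.$$

Then $h_k(q)=\sum_j\pi_j(q)e_j(q)$, with probabilities $\pi_j(q)\propto\gamma_jI_j(q)$. We establish three facts.

(i) *$e_j(q)$ is nondecreasing in $j$.* This is the Cauchy–Schwarz inequality $I_{j+1}^2\le I_jI_{j+2}$.

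(ii) *$e_j(q)$ is nondecreasing in $q$.* Since $I_{j+1}'=(\beta+j)I_j$, we have $e_j=(\beta+j)/(d\log I_{j+1}/d\log q)$. In logarithmic coordinates,

$$I_{j+1}(e^t)=\int_{\mathbb R^{m-k}} e^{(\beta+j)t}\Big(1-\sum_{i>k}e^{t_i-t}\Big)_+^{\beta+j}\prod_{i>k}\exp\big[\alpha_it_i-(\theta_i-\theta_k)e^{t_i}\big]\,dt_i .$$

Because $\theta_i\ge\theta_k$ for $i>k$, every factor is jointly log-concave in $(t,t_{k+1},\dots,t_m)$. By Prékopa's theorem, the positive function $d\log I_{j+1}/d\log q$ is nonincreasing.

(iii) *The law $\pi(q)$ increases stochastically with $q$.* By (ii), $I_{j+1}/I_j=qe_j$ increases with $q$. Hence for $q_2>q_1$ the likelihood ratio $\pi_j(q_2)/\pi_j(q_1)$ increases with $j$ on the common support.

For $q_2>q_1$, these facts give

$$h_k(q_2)\ge\sum_j\pi_j(q_2)e_j(q_1)\ge\sum_j\pi_j(q_1)e_j(q_1)=h_k(q_1).$$

For strictness, let $\mathbf w$ be Dirichlet with parameters $\alpha_i$, and put $w_A=w_1+\dots+w_k$. Then

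$$h_k(q)=\frac{\mathbb E[w_Ae^{-q\boldsymbol\theta\cdot\mathbf w}]}{\mathbb E[e^{-q\boldsymbol\theta\cdot\mathbf w}]}$$

is real analytic. Its derivative at zero, $-\mathrm{Cov}(w_A,\boldsymbol\theta\cdot\mathbf w)$, is a positive multiple of $\sum_{i\le k<j}\alpha_i\alpha_j(\theta_j-\theta_i)$. If $\lambda_1>\lambda_m$, then $h_k$ is nonconstant, analytic and nondecreasing, and so strictly increasing.

It now suffices to prove the last assertion at $q=\mathbb EQ$. Let $f$ be the density of $Q$, taken as zero on the negative axis. Weighting a gamma density by its argument raises its shape by one, which adds an independent exponential variable (compare Ref. [19]). Hence $d_i=\mathbb E[X_i\mid Q=q]-\alpha_i$ satisfies

$$f(q)\,d_i=\alpha_i\theta_i\psi(\theta_i),\qquad\psi(\theta)=\int_0^\infty[f(q-y)-f(q)]\,e^{-\theta y}\,dy.$$

By unimodality, there is a $y_0\ge0$ such that the bracket is nonnegative for $y<y_0$ and nonpositive for $y>y_0$. Differentiation then shows that $e^{\theta y_0}\psi(\theta)$ is nondecreasing. So the negative $d_i$, if any, come first. Since $\sum_i\lambda_id_i=q-\mathbb EQ=0$, every partial sum $\sum_{i\le k}\lambda_id_i$ is nonpositive. This says that $\mathbb E[A_k\mid Q=q]\le\mathbb EA_k$. ∎

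**Lemma 2.** *Assume (1) and let $\tilde Q=\sum_i\tilde\lambda_iX_i$.*

*(a) The $u$-quantile of $\tilde Q$ divided by that of $Q$ is nondecreasing in $u$. It is strictly increasing if the steepening is strict.*

*(b) For $0<\kappa\le1$, we have $P(\tilde Q\le\kappa^2\mathbb E\tilde Q)\ge P(Q\le\kappa^2\mathbb EQ)$.*

*Proof.* We differentiate along a path, in the manner of Saunders and Moran [20]. Put $a_i=\log(\tilde\lambda_i/\lambda_i)$ and $Q_t=\sum_i\lambda_ie^{ta_i}X_i$ for $0\le t\le1$. The weights stay ordered, and $b_k=a_k-a_{k+1}\ge0$. With $A_k$ and $h_k$ taken at time $t$, summation by parts gives

$$\dot Q_t=a_mQ_t+\sum_{k<m}b_kA_k.$$

Let $H_t$ and $f_t$ be the distribution function and density of $Q_t$, both smooth for $q>0$. Differentiating the expectation of a test function gives $\partial_tH_t(q)=-f_t(q)\,\mathbb E[\dot Q_t\mid Q_t=q]$. The $u$-quantile $q_t(u)$ therefore obeys

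$$\partial_t\log q_t(u)=a_m+\sum_{k<m}b_kh_k(q_t(u)).$$

By Lemma 1, this is nondecreasing in $u$. It is strictly increasing for $t>0$ if some $b_k>0$. Integration over $t$ proves (a).

For (b), put $q=\kappa^2\mathbb EQ_t$. The same identities and Lemma 1 give

$$\frac d{dt}H_t(\kappa^2\mathbb EQ_t)=qf_t(q)\sum_{k<m}b_k\left[\frac{\mathbb EA_k}{\mathbb EQ_t}-h_k(q)\right]\ge0.\qquad∎$$

**Lemma 3.** *For every $\Sigma$, the quantile function $\varphi$ of $F_\Sigma$ satisfies*

$$(\log\varphi)'(v)\le\frac1{v(1-v)},\qquad0<v<1.\tag{6}$$

*Proof.* For $0<t<1$, the spectrum $(\lambda_1,t\lambda_2,\dots,t\lambda_m)$ is steeper than that of $\Sigma$. Apply Lemma 2(a) and let $t\to0$. This shows that $\varphi_1/\varphi$ is nondecreasing, where $\varphi_1$ is the half-normal quantile function. It thus suffices to treat the half-normal law $F_1$.

That law has an increasing hazard rate, so $-\log(1-F_1)$ is convex. Hence the odds $F_1/(1-F_1)$ are convex in $r$ and vanish at $r=0$, and their ratio to $r$ is nondecreasing. Equivalently, $\varphi_1(v)(1-v)/v$ is nonincreasing, which is (6). ∎

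### B. Monotonicity of $D^\dagger$

*Proof of Theorem 1.* Since $D^\dagger$ increases with $\Lambda(p)$, we work with the latter. For $s<p$ put $v=(p-s)/(1-s)$, so that $1-s=(1-p)/(1-v)$. A change of variable in (4) gives

$$\Lambda(p)=(1-p)\frac{M(v)}{1-v},\qquad M(v)=\int_0^v\frac{\varphi(w)}{\varphi(v)}\,dw\in(0,v).$$

Scale invariance and the limit as $s\uparrow p$ follow at once. By Lemma 2(a), steepening lowers $\varphi(w)/\varphi(v)$ for every $w<v$, strictly if the steepening is strict. It therefore lowers $\Lambda(p)$ at any fixed $s<p$.

At fixed $\Sigma$, Lemma 3 gives $M'=1-M(\log\varphi)'\ge1-M/[v(1-v)]$. Consequently

$$\frac d{dv}\,\frac M{1-v}=\frac{(1-v)M'+M}{(1-v)^2}\ge\frac{1-M/v}{1-v}>0.$$

As $v$ decreases strictly with $s$, so does $\Lambda(p)$, until it reaches zero at $s=p$. Changing first $\Sigma$ and then $s$ completes the proof. ∎

*Proof of Theorem 2.* For $u>s$ we have $\Lambda(u)\le u-s$, and (6) gives $(\log\rho)'(u)\le(1-s)/[(u-s)(1-u)]$. Hence

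$$\Lambda'(u)=1-\Lambda(u)(\log\rho)'(u)\ge-\frac u{1-u}.\tag{7}$$

For $R$ with law $G$, let $J(r)=\mathbb E(1-R/r)_+$ for $r>0$, and let $J(0)=P(R=0)=s$. Denote the empirical versions for the measured record by $\hat G$ and $\hat J$, and put $\hat r=R_{(pn)}$. The function $\hat J$ is nondecreasing, and

$$\hat\Lambda=(p-\hat J(\hat r))_+,\qquad J(\rho(u))=u-\Lambda(u)\quad(u>s).$$

Put $r_\pm=\rho(p\pm\eta)$. For the ideal distances, each of the four quantities $\hat G(r_\pm)$, $\hat J(r_\pm)$ is an unbiased average of variables in $[0,1]$, with variance at most $\tau/(4n)$. By Chebyshev's inequality, all four errors are below $\delta$ outside an event of probability at most $\tau/(n\delta^2)$. Exceptional indices change each average by at most $\varepsilon$, so the measured errors are below $\eta$.

For the lower bound we may assume $s<p$, since otherwise $\Lambda(p)=0$. From $\hat G(r_+)>p$ we get $\hat r\le r_+$, and thus

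$$\hat\Lambda\ge p-J(r_+)-\eta=\Lambda(p+\eta)-2\eta.$$

For the upper bound, suppose first that $s<p-\eta$. Then $\hat G(r_-)<p$, so $\hat r>r_-$ and

$$\hat\Lambda\le p-J(r_-)+\eta=\Lambda(p-\eta)+2\eta.$$

If instead $s\ge p-\eta$, then $\hat J(\hat r)\ge\hat J(0)>p-2\eta$, so $\hat\Lambda\le2\eta$.

By (7), replacing $\Lambda(p\pm\eta)$ with $\Lambda(p)$ in these bounds costs at most $\eta(p+\eta)/(1-p-\eta)$. Adding $2\eta$ gives (5). ∎

### C. Behavior of the ordinary slope

*Proof of Theorem 3.* Let $H$ be the distribution function of $Q$. The set $\{\sum_ie^{t_i-t}\le1\}$ is convex, so Prékopa's theorem shows that $\log H$ is concave in $\log q$. Thus the slope of each $F_K$ is nonincreasing in $r$, a known special case of Ref. [18].

(a) Rescale so that both states have the same $\sigma$, and mark the steeper one by a tilde. Put $r=\kappa\sigma$ and $u=C(r)$, and define $\tilde r$ by $\tilde C(\tilde r)=u$. Lemma 2(b) gives $\tilde r\le r$. The slope at level $u$ is $1/[u(\log\varphi)'(u)]$, which by Lemma 2(a) does not increase under steepening. Hence

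$$\tilde S(r)\le\tilde S(\tilde r)\le S(r).$$

Now let $\kappa>1$. For $\Sigma$ equal to the identity, Stirling's formula gives $S(\kappa\sigma)=O\big(\sqrt m\,(\kappa^2e^{1-\kappa^2})^{m/2}\big)$, which tends to zero as $m\to\infty$. For the steeper spectrum $(1,t,\dots,t)$, the slope tends as $t\to0$ to that of the half-normal law at $\kappa$. This limit is positive and independent of $m$. The slopes converge because they are derivatives of concave functions with a differentiable pointwise limit.

(b) Let $\xi$ be a unit exponential variable. Differentiating the Laplace transform $\prod_i(1+\lambda_i\omega)^{-\alpha_i}$ gives

$$\frac{\partial\log H(q)}{\partial\lambda_i}=-\frac{\alpha_i}{\lambda_i}\left[1-\mathbb E\,\frac{H(q-\lambda_i\xi)}{H(q)}\right].$$

As an increasing concave function of $\log q$, $\log H$ is also concave in $q$. The right side is therefore nondecreasing in $q$. It follows that the slope at a fixed radius is nondecreasing in each eigenvalue (see Ref. [21] for related inequalities). Zero eigenvalues are covered by taking limits.

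By Weyl's monotonicity theorem, the slopes of $F_{2\Gamma}$, $F_{\Gamma+\Sigma}$ and $F_{2\Sigma}$ are thus in nondecreasing order. The slope $S$ is their average, weighted by the three terms of (2). Increasing $s$ lowers the ratio of each term to the preceding one, and so cannot raise this average.

(c) Rescale to equal traces, so that $\sigma$ is the same in both states. As $r\to0$, Eq. (2) gives $C(r)\to s^2$ and

$$S(r)\sim c(s,m)\,r^m(\det\Sigma)^{-1/2},\qquad c(s,m)>0.$$

The ratios $\tilde\lambda_i/\lambda_i$ have mean 1 under the weights $\lambda_i$. Both sequences are nonincreasing, so by Chebyshev's sum inequality the unweighted mean of the ratios is at most 1. Since the ratios are not all equal, their product is less than 1. Thus $\det\tilde\Sigma<\det\Sigma$, and $\tilde S(r)>S(r)$ for small $r$. ∎

## V. Discussion

Theorem 3 gives a model-based answer to the question of Ref. [1] about what the correlation sum detects. Its slope falls when power concentrates in the strongest modes, and it falls when the signal spends more time near silence. Neither effect requires deterministic dynamics. Once suppression is present, however, the slope at small radii ranks the more synchronized bursts as the lighter state.

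The index $D^\dagger$ avoids this reversal through two choices. A short fixed lag removes almost all pairs of one active and one silent window. A radius set by a quantile keeps the share of silent pairs unchanged when the bursts change shape. Inequality (6) then ensures that suppression still lowers the index. For a 30 s epoch sampled at 256 Hz, about $7.6\times10^3$ distances are needed, compared with about $2.9\times10^7$ for the full correlation sum. The saturation at $s=p$ can be removed by averaging $\Lambda(p)$ over $0<p<1$, which by Theorem 1 is strictly monotonic for all $s<1$.

The Gaussian assumption can be relaxed to multivariate Student laws with a fixed integer number $\nu\ge1$ of degrees of freedom. Then $\log\|\mathbf z\|$ acquires an independent term $V=-\frac12\log(\chi^2_\nu/\nu)$, which has a log-concave density. The star order is the dispersive order of the logarithms, and adding an independent log-concave variable preserves the dispersive order [22]. So the weak form of Lemma 2(a) survives.

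Lemma 2(a) also shows that $V$ is less dispersed than $-\log|Z_2|$, where $Z_1,Z_2$ denote independent standard normal variables. Since $\log|Z_1|$ has a log-concave density, $\log\|\mathbf z\|$ is less dispersed than $\log|Z_1/Z_2|$. The quantile function of $|Z_1/Z_2|$ is $\tan(\pi v/2)$, which satisfies (6) because $\sin\pi v\ge\pi v(1-v)$. Theorems 1 and 2 therefore hold for these heavy-tailed laws too, with strictness asserted only in $s$.

The improvement over Ref. [1] lies in the guarantee and the cost. It does not show that $D^\dagger$ outperforms $D^*$ or current monitors in patients. Condition (1) is an assumption about drug action, and it may fail for some agents or during transient excitation. The bound (5) is a worst case and may be uninformative for 30 s epochs. Both condition (1) and the performance of $D^\dagger$ can be tested on recordings, using the pharmacokinetic standard of Ref. [1].
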